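\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Quotients by pseudoreflection groups]{Quotients by pseudoreflection groups \\
have no isolated singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $V$ be a vector space over an algebraically closed field of characteristic
$p$, and $G<GL(V)$ a finite group generated by pseudoreflections. D.~A. Stepanov
proved for $\dim V=3$ and $p>2$ that $V/G$ cannot have an isolated singularity,
and Y.~Chen has recently removed both restrictions. We give a simpler proof,
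also valid for every $\dim V$ and every $p$. It consists of a count of the
length of one fibre of the map $V\to V/G$, and of a Taylor formula in which the
invariants of $G$ play the part of constants. It needs no classification of
linear groups, no slice theorem, and no computation with $\Tor$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $V$ is
an $n$-dimensional vector space over $k$, and $G$ is a finite subgroup of
$GL(V)$. We write $S=S(V^*)=k[x_1,\dots,x_n]$ for the ring of polynomials on
$V$, and $\pi\colon V\to V/G=\spec S^G$ for the quotient map. A singular point
of $V/G$ is \emph{isolated} if it is the only singular point in one of its
Zariski neighborhoods. An element of $G$ is a \emph{pseudoreflection} if its
fixed vectors form a hyperplane, and a unipotent pseudoreflection is a
\emph{transvection}.

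Suppose that $G$ is generated by pseudoreflections. If $p\nmid|G|$, then $V/G$
is nonsingular by the Chevalley-Shephard-Todd Theorem (\cite{Benson},
Theorem~7.2.1). In the modular case $p\mid|G|$ singularities do occur. For
irreducible $G$, G.~Kemper and G.~Malle \cite{KM} showed that they occur only
if the pointwise stabilizer of some nonzero subspace already has a singular
quotient. The same assertion for all $G$ is known as the Kemper-Malle
conjecture. D.~A. Stepanov \cite{St} showed that it reduces the classification
of isolated linear quotient singularities to the nonmodular case, and proved the
following.

\begin{theorem}[\cite{St}, Theorem~1.4]\label{T:St}
Suppose that $n=3$, $p>2$, and $G$ is generated by pseudoreflections. Then $V/G$
is either nonsingular or has a nonisolated singularity.
\end{theorem}

The proof in \cite{St} takes the irreducible case from \cite{KM}, where it rests
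on the classification of irreducible pseudoreflection groups, and treats the
reducible groups case by case. Characteristic $2$ was completed by
V.~Shchigolev and Stepanov \cite{ShSt}, and A.~Braun \cite{Braun} proved the
conjecture for subgroups of $SL(V)$. Recently Y.~Chen \cite{Chen} proved it in
general, and obtained the following extension of Theorem~\ref{T:St}.

\begin{theorem}[cf. \cite{Chen}, Corollary~2.1]\label{T:main}
Let $n$ and $p$ be arbitrary, let $G$ be generated by pseudoreflections, and let
$P$ be a Sylow $p$-subgroup of $G$. If $V/G$ is singular, then it is singular at
$\pi(v)$ for every vector $v$ fixed by $P$, and none of its singular points is
isolated.
\end{theorem}

Chen's argument is the simplest earlier proof of Theorem~\ref{T:St} known to us.
It has two steps. The first quotes Kemper's theorem on the regular locus
(\cite{Kemper}, Theorem~C) to obtain a stabilizer $H\supseteq P$ with a
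polynomial ring of invariants. Results of this kind rest on a slice theorem,
which compares the completed local rings of $V/H$ and $V/G$; they occupy
Section~2 of \cite{St}. The second step adapts Serre's homological proof of the
Chevalley-Shephard-Todd Theorem. It shows that $\Tor_1^{S^G}(k,S)=0$ by means of
flat base change from $S^H$, the action of $G$ on this module, the relative
trace, and Nakayama's lemma, and deduces that $S$ is free over $S^G$.

Our contribution is a simpler proof of Theorem~\ref{T:main}. We keep Chen's
plan of passing to a stabilizer that contains $P$ and averaging over its cosets,
but replace each of the two steps by a short argument with polynomials. The
first becomes an inclusion of two ideals and a dimension count. The second
becomes the identity
\begin{equation}\label{E:taylor}
f=\rho(f)+x_1D_1(f)+\dots+x_nD_n(f),\qquad f\in S,
\end{equation}
where $\rho(f)$ is invariant, all the operators are $S^G$-linear, and the $D_j$
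lower the degree. Iterating \eqref{E:taylor}, as one does to obtain Taylor's
formula, exhibits $S$ explicitly as a direct summand of a free $S^G$-module.
Beyond the first facts on finite quotients we quote only the textbook relation
between regularity and flatness, which is used in \cite{Chen} as well.

Some further ingredients are borrowed. Division by the equation of a reflecting
hyperplane goes back to C.~Chevalley \cite{Chevalley}, and M.~Demazure
\cite{Demazure} used iterated divided differences to construct bases over the
invariants of Weyl groups. Translation by a fixed vector is used in
\cite{St}, Lemma~2.4, following \cite{Kemper}. The descent of polynomiality from
a subgroup of index prime to $p$ is Theorem~1.2 of \cite{Chen}, where an earlier
statement of it by D.~Notbohm is discussed. A relative form of Serre's theorem
was also announced by W.~G. Dwyer and C.~W. Wilkerson \cite{Wilkerson}.

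Section~\ref{S:prelim} contains the dimension count, and Section~\ref{S:proof}
contains the identity \eqref{E:taylor} and the proof of Theorem~\ref{T:main}.
Section~\ref{S:reducible} is not needed for that proof. There we recover the
additional nonsingularity statement of \cite{St}, Theorem~4.1.

\section{Preliminaries}\label{S:prelim}

In this section $G$ need not be generated by pseudoreflections. Recall
(\cite{Benson}, Chapter~1) that $S^G$ is a finitely generated algebra, that the
fibres of $\pi$ are the orbits of $G$, and that $S$ is a finitely generated
$S^G$-module of rank $|G|$. In particular, a generating set of this module with
at most $|G|$ elements is a basis.

For $v\in V$, let $I_G(v)$ be the ideal of $S$ generated by all $f-f(v)$ with
$f\in S^G$. It is the ideal of the fibre of $\pi$ through $v$, so its zero set
is the orbit $Gv$.

\begin{theorem}[\cite{Matsumura}, Theorems~23.1 and 23.7]\label{T:flat}
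Let $A\to B$ be a local homomorphism of Noetherian local rings of equal
dimension, with $B$ regular and $B/\mathfrak{m}_AB$ Artinian. Then $A$ is
regular if and only if $B$ is flat over $A$.
\end{theorem}

Applied to the local rings of $V/G$ and $V$ at closed points, this gives two
facts.
\begin{enumerate}
\item[(a)] If $V/G$ is nonsingular at $\pi(v)$, then $S$ localized at $\pi(v)$
is flat, hence free of rank $|G|$, and so $\dim_k S/I_G(v)=|G|$.
\item[(b)] If $S$ is a direct summand of a free $S^G$-module, then $V/G$ is
nonsingular.
\end{enumerate}

\begin{lemma}\label{L:count}
Let $H$ be the stabilizer in $G$ of a vector $v$. If $V/G$ is nonsingular at
$\pi(v)$, then $S$ has a homogeneous basis over $S^H$.
\end{lemma}
\begin{proof}
The algebra $S/I_G(v)$ is a product of $[G:H]$ local algebras, one for each
point of $Gv$, and $G$ permutes them transitively. By (a), each has dimension
$|H|$. The ideal $I_H(v)$ contains $I_G(v)$ and has $v$ as its only zero. Hence
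$S/I_H(v)$ is a quotient of one of these factors.

The substitution $f(x)\mapsto f(x+v)$ commutes with $H$, so it carries $I_H(v)$
onto $I_H(0)$. Therefore $\dim_k S/I_H(0)\leq|H|$. Choose homogeneous
polynomials that form a basis of $S/I_H(0)$. By induction on the degree they
generate $S$ over $S^H$. There are at most $|H|$ of them, so they are a basis.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{lemma}\label{L:taylor}
Let $G$ be generated by pseudoreflections, and let $H$ be a subgroup of index
prime to $p$ such that $S$ has a homogeneous basis over $S^H$. Then
\eqref{E:taylor} holds for some $S^G$-linear maps $\rho\colon S\to S^G$ and
$D_j\colon S\to S$, with each $D_j$ homogeneous of degree $-1$. Consequently,
$V/G$ is nonsingular.
\end{lemma}
\begin{proof}
Let $\D$ be the vector space of all operators $x_1D_1+\dots+x_nD_n$ on $S$,
where the $D_j$ are $S^G$-linear and homogeneous of degree $-1$. It is closed
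under composition on the right with $S^G$-linear operators of degree $0$. We
need a map $\rho\colon S\to S^G$ with $1-\rho\in\D$.

If a pseudoreflection $s\in G$ fixes the hyperplane $l=0$, then $l$ divides
$f-sf$ for every $f\in S$. Thus $1-s=l\cdot\frac{1-s}{l}\in\D$. Since
$1-gs=(1-g)s+(1-s)$, induction on the number of factors gives $1-g\in\D$ for all
$g\in G$.

We may take the basis of $S$ over $S^H$ to consist of $1$ and of elements $b_i$
of positive degree. Write $f=c(f)+\sum b_ic_i(f)$ with $c(f),c_i(f)\in S^H$. The
operators $c$ and $c_i$ are $S^G$-linear, of degrees $0$ and $-\deg b_i$. Each
$b_i$ lies in the ideal $(x_1,\dots,x_n)$, so $1-c=\sum b_ic_i\in\D$.

Let $g_1,\dots,g_m$ represent the cosets $gH$, and put
$\rho=\frac1m\sum_i g_i c$. This map is $S^G$-linear, takes values in $S^G$, and
$$1-\rho=(1-c)+\frac1m\sum_{i=1}^m(1-g_i)\,c\in\D.$$
This proves \eqref{E:taylor}.

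Now apply \eqref{E:taylor} to each $D_j(f)$, then to each $D_{j'}D_j(f)$, and so
on. Let $N$ exceed the degrees of a finite set of homogeneous generators of the
$S^G$-module $S$. A product of $N$ operators $D_j$ kills these generators, hence
is zero. So the process stops and gives, for all $f\in S$,
$$f=\sum_{r=0}^{N-1}\ \sum_{j_1,\dots,j_r}
x_{j_1}\cdots x_{j_r}\cdot\rho\bigl(D_{j_r}\cdots D_{j_1}f\bigr).$$
The coefficients $\rho(D_{j_r}\cdots D_{j_1}f)$ lie in $S^G$ and depend
$S^G$-linearly on $f$. Thus the identity map of $S$ factors through a free
$S^G$-module, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $V/G$ is singular, and let $v$ be fixed by $P$. The stabilizer of
$v$ contains $P$, so its index is prime to $p$. If $V/G$ were nonsingular at
$\pi(v)$, it would be nonsingular everywhere by Lemmas~\ref{L:count}
and~\ref{L:taylor}. Hence $\pi(v)$ is singular.

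A $p$-group acting linearly on a nonzero space in characteristic $p$ fixes some
vector $v\ne0$. So $\pi(0)$ lies on the curve $\pi(kv)$ of singular points. Any
other singular point $\pi(u)$ lies on the curve $\pi(k^*u)$, which consists of
singular points because the scalars act on $V/G$ by automorphisms.
\end{proof}

Theorem~\ref{T:St} is the case $n=3$, $p>2$.

\section{Reducible groups in dimension three}\label{S:reducible}

Theorem~4.1 of \cite{St} makes two assertions. The first, that certain
three-dimensional quotients have no isolated singularity, is contained in
Theorem~\ref{T:main}. The second is the following, and it too comes from
Lemma~\ref{L:taylor}.

\begin{theorem}\label{T:reducible}
Let $n=3$, let $G$ be generated by pseudoreflections, and let $G_p$ be the
subgroup generated by the elements of $p$-power order. Suppose that $G_p$
preserves a plane $W$ or a line $U$, and that the group it induces on $W$,
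respectively on $V/U$, is generated by two noncommuting transvections. Then
$V/G$ is nonsingular.
\end{theorem}
\begin{proof}
The group $G_p$ acts trivially on $V/W$, respectively on $U$. So in a suitable
basis its matrices, or in the second case their transposes, form a group
$\Gamma$ of matrices
$$[h,w]=\begin{pmatrix} h & w\\ 0 & 1\end{pmatrix},\qquad h\in L,\ w\in k^2,$$
where the group $L$ of all blocks $h$ is generated by
$$t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\text{ and }
s=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix},\qquad \lambda\ne0.$$
Since $ts$ has finite order and trace $2+\lambda$, the field $\Fp(\lambda)$ is
finite. The finite additive group $\Lambda=\{w: [1,w]\in\Gamma\}$ is stable
under $L$. Hence it is stable under $(t-1)(s-1)=\diag(\lambda,0)$, a power of
which is $\diag(1,0)$. Thus $\Lambda=\Lambda_1\times\Lambda_2$ with
$\Lambda_i\subset k$.

There is an element $a\in L$ such that $1-a$ is invertible and all conjugates of
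$a$ in $L$ equal $a^{\pm1}$. For $p=2$ take $a=ts$, which both involutions $t$
and $s$ invert. For odd $p$, Dickson's theorem (\cite{Gorenstein}, Chapter~2,
Theorem~8.4) says that $L$ is either $SL(2,\Fp(\lambda))$ or a central extension
of $A_5$ by a group of order $2$. So $L$ contains the only involution $a=-1$ of
$SL(2,k)$.

After conjugating $\Gamma$ by some $[1,u]$, we may assume that $[a,0]\in\Gamma$.
For $[h,w]\in\Gamma$ put $a'=hah^{-1}=a^{\pm1}$. Then $\Gamma$ contains
$$[h,w]\,[a,0]\,[h,w]^{-1}[a',0]^{-1}=[1,(1-a')w].$$
The invertible map $1-a'$ sends the finite set $\Lambda$ into itself, hence onto
itself, so $w\in\Lambda$. Therefore $\Gamma=\{[h,w]: h\in L,\ w\in\Lambda\}$.

A Sylow $p$-subgroup of $L$ containing $t$ fixes a nonzero vector, so it is
upper unitriangular. Its preimage in $\Gamma$ is a Sylow $p$-subgroup of the
form
$$\left\{\begin{pmatrix}1&b&\alpha\\0&1&\beta\\0&0&1\end{pmatrix}:
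b\in B,\ \alpha\in\Lambda_1,\ \beta\in\Lambda_2\right\},\qquad B\subset k.$$
So, with or without transposition, $G$ has a Sylow $p$-subgroup $P$ whose matrix
entries vary independently. The size $d_i$ of the $P$-orbit of $x_i$ is the
number of possible $i$th rows, whence $d_1d_2d_3=|P|$. Each $x_i$ satisfies a
monic equation of degree $d_i$ over $S^P$. Thus the $|P|$ monomials
$x_1^{e_1}x_2^{e_2}x_3^{e_3}$, $0\leq e_i<d_i$, generate $S$ over $S^P$, and so
form a basis. Lemma~\ref{L:taylor} with $H=P$ finishes the proof.
\end{proof}

\end{document}
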